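# Threshold and limiting form of second-order coherence in the superradiant emission from an elongated atomic ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the photon statistics of the superradiant burst of an elongated cloud of $N\gg1$ atoms from the many-body master equation. The model includes propagation in the two axial modes, the exchange interaction they mediate, and spontaneous emission to the sides. We prove that second-order coherence has a sharp threshold. For full inversion, it lies at an effective atom number $(\ln N)^2/[16(1-\ln2)]$. Below it, the light remains chaotic for as long as the cloud is inverted, even when the burst is enhanced by a power of $N$. Above it, we obtain the multi-time intensity correlations of every order through the first pulse. The function $g^{(2)}(t,t)$ falls from 2 to about 1.09 along an explicit curve, early and late photons are anti-correlated, and the two directions are independent. The proof rests on an exact representation of the dynamics by classical trajectories.

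---

Excited atoms that radiate into a common mode synchronize as they decay, and release their energy in a burst [1,2]. The synchronization changes the statistics of the light as well as its intensity. Ferioli, Ferrier-Barbut and Browaeys observed this in a free-space cloud, where $g^{(2)}(t,t)$ drops towards 1 during the burst [3]. Bach *et al.* observed it with atoms along a nanofiber [4]. Both groups compared their data with a Dicke model (DM) containing a reduced number of atoms, and Ref. [3] asked for a microscopic description.

The large-$N$ statistics of the DM itself are known [5–7], but they rely on permutation symmetry. Extended samples are usually described by Maxwell–Bloch equations with a Gaussian seed [2,8,9], a description derived in the linear stage and assumed beyond it. It predicts a delay proportional to $(\ln N)^2$, soliton-like pulses [10], and a crossover to amplified spontaneous emission when relaxation is faster than the delay [11]. Recent work uses truncated Wigner or cumulant methods [12,13], or assumes a uniform inversion [14]. The closest exact result is that of Eltohfa and Robicheaux [15]. They solved the chiral chain for $N\to\infty$ at fixed optical depth and found $g^{(2)}(t,t)=2$, so that no coherence emerges in their limit.

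Here we let the optical depth grow with $N$ in any way. We find the depth at which coherence appears, and we compute the correlations through the nonlinear stage. Their functional form and the $(\ln N)^2$ scale can be anticipated from Refs. [5,6,8–11]. To our knowledge, neither the sharp threshold nor the limiting correlations had been derived from the master equation of an extended sample, in one direction or in two.

We use the standard one-dimensional model of a pencil-shaped cloud with Fresnel number near 1 [2,8], which is also the master equation of atoms along a waveguide. The atoms are numbered along the axis, and $\varphi_j$ is the propagation phase at atom $j$. Each atom emits a fraction $\mu$ of its light forward and $\kappa\mu$ backward, with $0\le\kappa\le1$ and $(1+\kappa)\mu\le1$. The cloud corresponds to $\kappa=1$ and a chiral guide to $\kappa=0$. With time in units of $1/\Gamma$, observables evolve under

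$$
\mathcal L\hat O=\sum_{j,l}\Big(K_{jl}[\hat\sigma_j^\dagger,\hat O]\hat\sigma_l+K_{jl}^*\hat\sigma_l^\dagger[\hat O,\hat\sigma_j]\Big),\qquad
K_{jl}=\begin{cases}\mu e^{i(\varphi_j-\varphi_l)}&l<j,\\ 1/2&l=j,\\ \kappa\mu e^{-i(\varphi_j-\varphi_l)}&l>j.\end{cases}\tag{1}
$$

The effective atom number is $b=\mu N$, called $\tilde N$ in Ref. [3]. Initially the atoms are independent, have no dipole, and are excited with probability $p\in(1/2,1]$. With $\hat S=N^{-1}\sum_je^{-i\varphi_j}\hat\sigma_j$, the forward correlation functions for $t_1\le\dots\le t_n$ are

$$
G^{(n)}(t_1,\dots,t_n)=(bN)^n\langle\hat S^\dagger(t_1)\cdots\hat S^\dagger(t_n)\hat S(t_n)\cdots\hat S(t_1)\rangle .
$$

The emission rate is $\gamma=G^{(1)}$, and $g^{(n)}=G^{(n)}/\prod_k\gamma(t_k)$.

Write $\ell=\ln N$ and $\Delta=(\ln\ell)^2$. We assume that the atoms do not form a Bragg grating. Precisely, for every set $I$ of consecutive atoms and every integer $k\ne0$,

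$$
\Big|\sum_{j\in I}e^{2ik\varphi_j}\Big|\le C|k|\,\ell\sqrt{N_I},\qquad N_I=\max(|I|,N^{2/3}).\tag{2}
$$

Uniformly random positions along at least $N^{2/3}$ wavelengths satisfy this condition (Appendix A). For $\kappa=0$ the phases can be gauged away, and no condition is needed.

An isolated atom has inversion $w(t)=2pe^{-t}-1$, which vanishes at $t_*=\ln2p$. Define

$$
W(t)=\int_0^tw\,dt',\qquad b_c=\frac{\ell^2}{16\,W(t_*)}=\frac{(\ln N)^2}{16\,(2p-1-\ln2p)}.\tag{3}
$$

Our main result follows. Its proof is given in the End Matter.

**Theorem.** *Fix $p$, $\kappa$ and $n$. Let $N\to\infty$, with $\mu$ depending on $N$ in any way, and assume (2).*

*(a) Uniformly over the times $t\le t_*$ for which $4\sqrt{bW(t)}\le\ell-\Delta$, and for every $k$,*

$$
G^{(n)}(t,\dots,t)=n!\,\Big\{bp\,e^{-t}\,[I_0^2-I_1^2]\big(2\sqrt{bW(t)}\big)\Big\}^n\,\big[1+O(\ell^{-k})\big],\tag{4}
$$

*where $I_0,I_1$ are modified Bessel functions. In particular, if $b\le(1-\delta)b_c$ for a fixed $\delta>0$, then $g^{(n)}(t,\dots,t)\to n!$ on all of $[0,t_*]$.*

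*(b) Suppose $b\ge(1+\delta)b_c$. Define $t_0<t_*$ by $16\,bW(t_0)=\ell^2$, and set $w_0=w(t_0)$,*

$$
q(t)=\frac{p\,e^{-t_0}}{32\pi w_0^2}\exp\!\Big[\frac{8bw_0}{\ell}(t-t_0)\Big],\qquad \gamma_0=\frac{64\,bNw_0^2}{\ell^2}.
$$

*If the detection times satisfy $q(t_k)\to q_k\in(0,\infty)$, then*

$$
\frac{G^{(n)}(t_1,\dots,t_n)}{\gamma_0^{\,n}}\longrightarrow\int_0^\infty dJ\,e^{-J}\prod_{k=1}^nh(q_kJ),\qquad h(y)=\frac{y}{(1+y)^2}.\tag{5}
$$

*For $\kappa=1$, a correlation involving both directions converges to the product of the two corresponding integrals.*

Equation (5) describes a $\operatorname{sech}^2$ pulse of fixed height and random delay. Its second moments are explicit. Put $r=1/q$, $f(r)=e^rE_1(r)$ with $E_1$ the exponential integral, and $d(r)=(1+r)f(r)-1$. The integrals $f_k=\int_0^\infty e^{-J}(r+J)^{-k}dJ$ obey $f_1=f$ and $kf_{k+1}=r^{-k}-f_k$. Partial fractions then give $\gamma/\gamma_0\to r\,d(r)$ and

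$$
g^{(2)}(t,t)\longrightarrow\frac{r+5+2/r-(r^2+6r+6)f(r)}{6\,d(r)^2}.\tag{6}
$$

This function equals 2 on the leading edge ($r\to\infty$). At $r=1/2$, the tabulated value $E_1(1/2)=0.559774$ gives 1.09. It diverges on the trailing edge. It never reaches 1, because $h(qJ)$ has nonzero variance, so the coherence of the first pulse is always incomplete.

The behavior below threshold is very different. For $n=1$, $p=1$, $\kappa=0$ and fixed $b$, Eq. (4) is the formula of Ref. [15] (see also Ref. [14]). We find that it survives, with chaotic statistics, up to $b_c$ and with two directions. If $b/b_c$ is fixed and smaller than 1, it gives $\gamma(t_*)/\gamma(0)=N^{\sqrt{b/b_c}+o(1)}$. A very strong burst therefore does not imply second-order coherence. Simulations at $\mu=0.01$ associated the onset of coherence with the burst threshold $b\approx1$ [4]. For large $N$, the two thresholds separate by a factor of order $(\ln N)^2$.

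We can now assess the DM with $b$ atoms. Its predictions depend on $b$ alone, whereas the theorem shows that coherence is controlled by $b/(\ln N)^2$. Above threshold the DM has the right shape, since its large-size limit is the integral in (5) with $q=e^{bt}/b$ [5,6]. Its scales, however, are wrong. For $p=1$ and $b\gg b_c$:

| | DM with $b$ atoms | Eq. (1), first pulse |
|---|---|---|
| Delay | $(\ln b)/b$ | $(\ln N)^2/16b$ |
| Rise time | $1/b$ | $(\ln N)/8b$ |
| Scale of the emission rate | $b^2$ | $64\,bN/(\ln N)^2$ |

Our result has limits of its own. Equation (1) keeps one transverse mode per direction and omits near-field interactions. We make no statement about the critical window $b/b_c\to1$, the ringing, or the subradiant tail. The convergence in part (b) is logarithmic in $N$. The experiment of Ref. [3] has $N\simeq3000$ and $b\simeq6$, while Eq. (3) gives $b_c\simeq13$ for $p=1$. At this size the threshold is a broad crossover, and we do not claim a fit to the data.

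Finally, Eq. (5) gives the correlations at different times. With $f_i=f(r_i)$ and $d_i=d(r_i)$ now denoting values at the two detection times,

$$
g^{(2)}(t_1,t_2)\longrightarrow\frac{r_1+r_2-r_1^2f_1-r_2^2f_2-2r_1r_2\dfrac{f_2-f_1}{r_1-r_2}}{(r_1-r_2)^2\,d_1d_2}.\tag{7}
$$

For a first photon on the leading edge ($r_1\to\infty$), this becomes $[1+r_2-r_2(r_2+2)f_2]/d_2$. It starts at 2, equals 0.90 at $r_2=1/2$, and tends to 0 as $r_2\to0$. Anti-correlations of this kind were seen in Refs. [3,4], and Ref. [3] related them to a fixed photon number. Here that property emerges despite the losses. Since $\int h(qJ)\,dq/q=1$, the limiting pulse contains $8w_0N/\ln N$ photons whatever its delay. The theorem also shows that the competition between directions found for waveguide arrays [16] is absent from the first pulse in this limit.

In conclusion, we have located the threshold for second-order coherence in an elongated ensemble and obtained the intensity correlations of the first pulse above it. The dependence on $N$ at fixed optical depth could be tested by changing the atom number and the mode area together. Lemma 1 below holds for any coupling matrix, which makes it a possible starting point for the full three-dimensional problem.

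## End Matter

Constants $C$ may depend on $p$, $\delta$, $n$ and the $q_k$. The letter $L$ denotes any quantity bounded by $C\ell^C$. A quantity is *negligible* if it is $O(\ell^{-k})$ for every $k$. An example is $Le^{-\Delta/2}$. An event is *overwhelmingly likely* if it fails with probability $O(N^{-k})$ for every $k$.

All times below lie in an interval $[0,T]$ with $T\le t_*$ and $bW(T)\le C\ell^2$. Since $W$ is concave, $bT\le C\ell^2$.

### Appendix A: Exact classical trajectories

We represent the state by the outcome distribution of a generalized measurement, and follow the flow of its probability current. Such flows go back to Bohm, and were introduced for Husimi functions in Ref. [17]. What we add is a concentration bound on the deviation from mean-field motion.

The *symbol* of a one-atom operator $A_0+\mathbf A\cdot\hat{\boldsymbol\sigma}$ is the function $A_0+\mathbf A\cdot\mathbf y$. Symbols of tensor products are products of symbols. The lowering operator and the inversion $\hat z$ have symbols $s=(y_1-iy_2)/2$ and $z=y_3$.

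On the cube $[-12,12]^3$, with its uniform probability measure, put

$$
\hat\Pi(\mathbf y)=1+\mathbf y\cdot\hat{\boldsymbol\sigma}/48 .
$$

Then $\hat\Pi>0$, $\int\hat\Pi=1$ and $\int\mathbf y\,\hat\Pi=\hat{\boldsymbol\sigma}$. Hence $P_\rho=\mathrm{Tr}[\hat\rho\bigotimes_j\hat\Pi(\mathbf y_j)]$ is a strictly positive probability density. The expectation of any operator is the mean $\mathbb E$ of its symbol under $P_\rho$.

**Lemma 1.** *Let $\hat\rho(t)$ evolve under (1) from any state. Let $\Lambda$ bound the row and column sums of $|K_{jl}|$, and let $D$ be the vector of symbols of the operators $\mathcal L\hat\sigma_j^a$, $a=1,2,3$. There is a smooth flow $\dot Y=D(Y)+\eta(t,Y)$ on the product of cubes that carries $P_{\rho(0)}$ to $P_{\rho(t)}$. For every real vector $c$ and every $t$,*

$$
\mathbb E\,e^{c\cdot\eta}\le e^{C\Lambda^2|c|^2}.\tag{A1}
$$

*Moreover, for any state, $R=P_{S\rho S^\dagger}/P_\rho$ satisfies $0\le R\le C$ and $\mathbb E\big|R-|S(Y)|^2\big|\le CN^{-1/2}$.*

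*Proof.* Let $\omega(y)=(144-y^2)/96$. It vanishes at $\pm12$, has mean 1, and satisfies $-\omega'=y/48$. Any linear map $\mathcal D$ with $\mathcal D1=0$ therefore obeys

$$
\mathcal D\hat\Pi=-\sum_a\partial_a\big[\omega(y_a)\,\mathcal D\hat\sigma^a\big].
$$

Apply this to the commutators in (1) and to the one-atom part $\mathcal L_0$ of the generator. We obtain $\partial_tP=-\operatorname{div}(PV)$, with

$$
PV_{ja}=\omega(y_{ja})\,\mathrm{Tr}\,\hat\rho\Big[\mathcal L_0\hat\sigma_j^a+\sum_{l\neq j}\big(K_{jl}[\hat\sigma_j^\dagger,\hat\sigma_j^a]\otimes\hat\Pi(\mathbf y_l)\hat\sigma_l+\text{h.c.}\big)\Big].
$$

Each atom not displayed in a term carries its factor $\hat\Pi$. The field $V$ is smooth and tangent to the boundary, so its flow exists and transports $P$. Set $\eta=V-D$.

To estimate $\eta$, introduce variables $\mathbf m\in\{\pm3\mathbf e_1,\pm3\mathbf e_2,\pm3\mathbf e_3\}$ and the positive operators $\hat M_{\mathbf m}=(1+\mathbf m\cdot\hat{\boldsymbol\sigma}/3)/6$. Every one-atom operator satisfies $\hat A=\sum_{\mathbf m}A(\mathbf m)\hat M_{\mathbf m}$. Draw $m=(\mathbf m_j)$ with probability $\mathrm{Tr}[\hat\rho\bigotimes_j\hat M_{\mathbf m_j}]$. Given $m$, draw the $\mathbf y_j$ independently with densities

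$$
\pi(\mathbf y_j|\mathbf m_j)=1+\mathbf y_j\cdot\mathbf m_j/48\in[1/4,7/4].
$$

Then $Y$ has density $P_\rho$, and $\mathbb E[Y|m]=m$.

By Bayes' rule, $V=\mathbb E[\tilde V|Y]$. Here $\tilde V$ is obtained from $PV$ by replacing each displayed one-atom factor by its symbol at $\mathbf m_j$ divided by $\pi(\mathbf y_j|\mathbf m_j)$, and dropping the trace and the other atoms. These ratios are bounded. Integrating over $Y$ gives $\mathbb E[\tilde V|m]=D(m)$. Since $D$ is affine in each atom's variables, $\mathbb E[D(Y)|m]=D(m)$ as well.

Thus $c\cdot(\tilde V-D(Y))$ has mean zero given $m$. Changing $\mathbf y_l$ changes it by at most $C(\Lambda|c_l|+\sum_j|c_j||K_{jl}|)$. By the Schur test, the squares of these bounds sum to at most $C\Lambda^2|c|^2$.

The bounded-differences inequality [18] states that a centered function $g$ of independent variables, with differences at most $\beta_l$, satisfies $\mathbb Ee^g\le\exp(\sum_l\beta_l^2/8)$. We apply it given $m$. Jensen's inequality for the conditional expectation given $Y$ then yields (A1).

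In the same way $R=\mathbb E[\tilde R|Y]$, where $\tilde R$ is $N^{-2}$ times a sum of $N^2$ bounded one- and two-atom terms. Given $m$, both $\tilde R$ and $|S(Y)|^2$ have mean $|S(m)|^2+O(1/N)$ and differences $O(1/N)$. Their variances are therefore $O(1/N)$, which proves the last claim. ∎

For our model $\Lambda T\le L$, and the initial $\mathbf y_j$ are independent with mean $\mathbf y^0=(0,0,2p-1)$. Call a trajectory *good* if, for all intervals $I$ and all integers $k$,

$$
\Big|\sum_{j\in I}e^{ik\varphi_j}(\mathbf y_j(0)-\mathbf y^0)\Big|+\int_0^T\Big|\sum_{j\in I}e^{ik\varphi_j}\boldsymbol\eta_j\Big|\,dt\le L(1+|k|)\sqrt{|I|}.\tag{A2}
$$

By (A1), Hoeffding's inequality and the triangle inequality, the left side has sub-Gaussian norm at most $C(1+\Lambda T)\sqrt{|I|}$. For a suitable $L$, each condition thus fails with probability at most $2e^{-\ell^2(1+|k|)^2}$. A union bound shows that good trajectories are overwhelmingly likely.

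Condition (2) is checked similarly for independent uniform positions along at least $N^{2/3}$ wavelengths. Divide the segment into $N$ equal cells. Over $M$ consecutive cells, the sum of $e^{2ik\varphi_j}$ has mean $O(N^{1/3})$ and variance at most $M$. By Bernstein's inequality and a union bound, the following are overwhelmingly likely:

- All these sums are $O\big(|k|\ell\max(M,N^{2/3})^{1/2}\big)$.
- Any $M\ge N^{2/3}$ consecutive cells contain at least $M/2$ atoms.
- No cell contains more than $\ell^2$ atoms.

Together they imply (2).

### Appendix B: Field equations along a good trajectory

Put $x_j=(j-1)/N$ and

$$
F_j=\frac1N\sum_{l<j}e^{-i\varphi_l}s_l,\qquad B_j=\frac1N\sum_{l>j}e^{i\varphi_l}s_l,\qquad E_j=e^{i\varphi_j}F_j+\kappa e^{-i\varphi_j}B_j .
$$

The symbol of $\hat S$ is $F_{N+1}$. Apart from $\boldsymbol\eta_j$, atom $j$ obeys the Bloch equations with drive $E=E_j$:

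$$
\dot s=-s/2+bzE,\qquad \dot z=-1-z-4b\,\mathrm{Re}(s^*E).\tag{B1}
$$

The propagator $U_E(t,t')$ of their homogeneous part is a contraction for the norm $(4|s|^2+z^2)^{1/2}$. By Duhamel's formula, its $k$th derivative with respect to $E$, in the supremum norm, is at most $(2bT)^k$.

Let $\mathbf y[E]=(s[E],z[E])$ be the solution of (B1) that starts from $\mathbf y^0$. It has length at most 1, and satisfies $s[e^{i\theta}E]=e^{i\theta}s[E]$ and $z[e^{i\theta}E]=z[E]$. With $\alpha_E=b\int_0^t|E|$, Eq. (B1) gives

$$
|s[E]|\le\alpha_E,\qquad|z[E]-w|\le2\alpha_E^2,\qquad|\mathbf y[E]|\le\min(1,\,w+4\alpha_E),
$$

$$
|\mathbf y[E]-\mathbf y[E']|\le2b\int_0^t|\mathbf y[E']|\,|E-E'|.\tag{B2}
$$

Write $\langle\cdot\rangle_\theta$ for the average over an angle $\theta$, and let $\mathcal P_j=\langle s[F_j+\kappa e^{i\theta}B_j]\rangle_\theta$.

**Lemma 2.** *On a good trajectory, for every interval $I$ and every $t\le T$,*

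$$
\sum_{j\in I}\big(e^{-i\varphi_j}s_j-\mathcal P_j\big)=O(L\sqrt{N_I}).\tag{B3}
$$

*The same estimate compares $e^{i\varphi_j}s_j$ with $\langle s[\kappa B_j+e^{i\theta}F_j]\rangle_\theta$. For $k=0,1$, it also compares $e^{-2ik\varphi_j}z_j$ with $\langle e^{ik\theta}z[F_j+\kappa e^{i\theta}B_j]\rangle_\theta$.*

*Proof.* Duhamel's formula gives

$$
\mathbf y_j(t)-\mathbf y[E_j](t)=U_{E_j}(t,0)(\mathbf y_j(0)-\mathbf y^0)+\int_0^tU_{E_j}(t,t')\,\boldsymbol\eta_j\,dt'.
$$

Expand the propagator for the drive $e^{i\varphi}F_j+\kappa e^{-i\varphi}B_j$ as $\sum_kU_{j,k}e^{ik\varphi}$. The fields are bounded and change by $O(1/N)$ from one atom to the next. The derivative bounds therefore give, uniformly in both times,

$$
|U_{j,k}|+N|U_{j+1,k}-U_{j,k}|\le L(1+|k|)^{-3}.
$$

Summation by parts in $j$, with (A2), lets us replace $\mathbf y_j$ by $\mathbf y[E_j]$ in each sum, at a cost $L\sqrt{|I|}$.

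Next, $e^{-i\varphi_j}s[E_j]=s[F_j+\kappa e^{-2i\varphi_j}B_j]$ contains only even harmonics of $\varphi_j$. Their coefficients obey the same bounds. Summation by parts with (2) removes all but the zeroth harmonic, at a cost $L\sqrt{N_I}$. The other three sums are treated in the same way. ∎

Both $\mathcal P_j$ and $\langle e^{i\theta}z[F_j+\kappa e^{i\theta}B_j]\rangle_\theta$ vanish when $F_j\equiv0$. Taking $E'=\kappa e^{i\theta}B_j$ in (B2) gives

$$
|\mathcal P_j|\le b\int_0^t\min(1,w+4\alpha_{B_j})\,|F_j|,\qquad\big|\langle e^{i\theta}z\rangle_\theta\big|\le2\alpha_{F_j}.\tag{B4}
$$

The mirror-image bounds hold for the backward field. Thus, however strong one field is, it cannot act as a source for the other beyond the error in (B3).

Fix a time $t_a\le t_*$ with $4\sqrt{bW(t_a)}\le\ell-\Delta$, and set

$$
\lambda=\max\big(1,\sqrt{bW(t_a)}\big),\qquad\varepsilon(x,t)=N^{-1/2}e^{\lambda x+bW(t)/\lambda}.
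$$

Then $e^\lambda\le N^{1/4}$, and $\varepsilon(1,t_a)\le e^{-\Delta/2}$ is negligible.

Let $\Phi(t)$ be the maximum over $j$ of $e^{-\lambda x_j}|F_j|$ and of its mirror image. Let $\alpha$ be the largest of the areas $\alpha_{F_j},\alpha_{B_j}$. Since $N^{-1}\sum_{l<j}e^{\lambda x_l}\le e^{\lambda x_j}/\lambda$, Eqs. (B3) and (B4) give

$$
\Phi(t)\le LN^{-1/2}+\frac b\lambda\int_0^t\min(1,w+4\alpha)\,\Phi\,dt'.\tag{B5}
$$

As long as $\alpha\le1/(1+bT)$, Gronwall's inequality yields

$$
|F_j|,\ |\mathcal P_j|,\ \alpha_{F_j}\le L\,\varepsilon(x_j,t),\qquad|B_j|,\ \alpha_{B_j}\le L\,\varepsilon(1-x_j,t).\tag{B6}
$$

These bounds make $\alpha$ negligible. By continuity, the restriction on $\alpha$ is never reached, and (B6) holds on all of $[0,t_a]$.

### Appendix C: The Gaussian stage and part (a)

Define

$$
v=\frac{pe^{-t_a}}N\int_0^1I_0^2\big(2\sqrt{bW(t_a)y}\big)\,dy=\frac{pe^{-t_a}}N[I_0^2-I_1^2]\big(2\sqrt{bW(t_a)}\big).
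$$

We use $I_0(a)\le e^a$ and the standard asymptotic form $[I_0^2-I_1^2](a)\sim e^{2a}/(2\pi a^2)$. They show that $Nv$ is of order $e^{4\lambda}/\lambda^2$, so that $\varepsilon(1,t_a)\le L\sqrt v$.

For a grid point $x\in\{x_1,\dots,x_{N+1}\}$, let $u_l(t)$ solve, backward from $t_a$,

$$
\dot u_l=\frac{u_l}2-\frac{bw}N\sum_{j>l}u_j,\qquad u_l(t_a)=\mathbf 1_{x_l<x}.
$$

With $\tau=b[W(t_a)-W(t)]$ and $M=N(x-x_l)-1\geq0$, the solution is

$$
u_l=e^{-(t_a-t)/2}\sum_k\binom Mk\frac{(\tau/N)^k}{k!}.
$$

Compare this term by term with the series of $I_0$, using $0\le(M+1)^k/k!-\binom Mk\le k^2(M+1)^{k-1}/k!$. We obtain

$$
0\le u_l\le e^{\lambda(x-x_l)+\tau/\lambda},\qquad u_l(0)=e^{-t_a/2}I_0\big(2\sqrt{bW(t_a)(x-x_l)}\big)+O(Le^{2\lambda}/N).\tag{C1}
$$

Within the support, we also have $0\le u_l-u_{l+1}\le\tau u_{l+1}/N$. Now define

$$
\hat A_x(t)=\sum_la_l\hat\sigma_l,\qquad a_l=e^{-i\varphi_l}\tilde a_l,\qquad\tilde a_l=\frac{e^{\lambda(1-x)}u_l}{N\sqrt v}.
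$$

At $t_a$, the symbol of $\hat A_x$ is $e^{\lambda(1-x)}F(x)/\sqrt v$. In particular $\hat A_1(t_a)=\hat S/\sqrt v$. The coefficients satisfy

$$
|a_l|\,\varepsilon(x_l,t)\le L/N,\qquad\sum_l|a_l|^2\le C.\tag{C2}
$$

The first bound follows from (C1). For the second, use $u_l(t)\le e^{t/2}u_l(0)$ and the fact that the integral defining $v$, cut off at $y=x$, is at most $Ce^{4\lambda\sqrt x}/\lambda^2\le Ce^{2\lambda(1+x)}/\lambda^2$.

**Lemma 3.** *Let $\hat A=\sum_la_l\hat\sigma_l$ be a combination of two operators $\hat A_x$ with bounded coefficients. For $\kappa=1$, their mirror images are also allowed. Put $\Sigma=p\sum_l|a_l(0)|^2$. At time $t_a$, up to negligible errors,*

$$
\langle e^{i\hat A^\dagger}e^{i\hat A}\rangle=e^{-\Sigma},\qquad\langle\hat A^{\dagger n}\hat A^n\rangle=n!\,\Sigma^n .
$$

*Proof.* The operator $\hat O=e^{i\hat A^\dagger}e^{i\hat A}$ is the tensor product of the factors $\hat O_j=(1+ia_j^*\hat\sigma_j^\dagger)(1+ia_j\hat\sigma_j)$. Their symbols obey $|O_j|\le1+C|a_j|^2$, so $|O|\le C$ everywhere. At $t=0$,

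$$
\langle\hat O\rangle=\prod_j(1-p|a_j|^2)=e^{-\Sigma}+O(L/N).
$$

We show that $\langle\hat O\rangle$ is almost conserved.

Let $\tilde s_j$ and $\tilde z_j$ be the symbols of $(1+ia_j^*\hat\sigma_j^\dagger)\hat\sigma_j$ and $(1+ia_j^*\hat\sigma_j^\dagger)\hat z_j$, each divided by $O_j$. They differ from $s_j$ and $z_j$ by $O(|a_j|)$. The first half of (1), together with the time derivative of the $a_j$, contributes exactly $i\,\mathbb E[O\mathcal R]$ to $d\langle\hat O\rangle/dt$, where

$$
\mathcal R=\sum_j(\dot a_j-a_j/2)\,\tilde s_j+\sum_{j\ne l}a_jK_{jl}\tilde z_j\tilde s_l .
$$

The remaining contribution is the complex conjugate of this one with $a\to-a$.

For given $\tilde s$ and $\tilde z$, the quantity $\mathcal R$ is linear in $a$. It therefore suffices to treat one forward component. The equation for $u_l$ reduces it to

$$
\mathcal R=b\sum_j\tilde a_j\big[(\tilde z_j-w)\tilde F_j+\kappa e^{-2i\varphi_j}\tilde z_j\tilde B_j\big],
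$$

where $\tilde F$ and $\tilde B$ are built from $\tilde s$. By Cauchy–Schwarz and (C2), the sums of $\tilde s_j-s_j$, with any phases, are $O(\sqrt{|I|})$ over an interval $I$. Hence $\tilde F$ and $\tilde B$ satisfy (B6) on a good trajectory. Replacing $\tilde z_j$ by $z_j$ changes $\mathcal R/b$ by at most $L\varepsilon(1,t_a)$.

Cut the support of $\tilde a$ into $O(N^{1/3})$ blocks of at most $N^{2/3}$ atoms. On a block, write $\varepsilon=\varepsilon(x_j,t)$ and $\varepsilon'=\varepsilon(1-x_j,t)$. Then $\varepsilon\ge N^{-1/2}$ and $\varepsilon'\le N^{1/4}\varepsilon$. By (B3), (B6) and (C2), across a block:

- $\tilde F$ varies by at most $L(N^{-1/3}\varepsilon+N^{-2/3})$.
- $\tilde B$ varies by at most $L(N^{-1/3}\varepsilon'+N^{-2/3})$.
- $\tilde a$ varies by at most $LN^{-4/3}/\varepsilon$.

So $\tilde a\tilde F$ and $\tilde a\tilde B$ are constant on each block up to $LN^{-13/12}$. Freezing them costs $LN^{-1/12}$ in total.

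Lemma 2 and Eqs. (B2), (B4), (B6) bound the remaining block sums:

$$
\Big|\sum_{j\in I}(z_j-w)\Big|\le LN^{1/3}+L|I|\,\varepsilon(1,t_a)^2,\qquad\Big|\sum_{j\in I}e^{-2i\varphi_j}z_j\Big|\le LN^{1/3}+L|I|\,\varepsilon .
$$

Multiply these by $|\tilde a\tilde F|\le L/N$ and $|\tilde a\tilde B|\le L\varepsilon'/(N\varepsilon)$ respectively, and sum over blocks. This gives

$$
|\mathcal R|\le bL\big[N^{-1/12}+\varepsilon(1,t_a)\big].
$$

On the other trajectories, $\mathcal R$ is at most polynomial in $N$, and their probability is smaller than any power of $N$. Since $bt_a\le L$, the first claim follows.

Now replace $\hat A$ by $\zeta\hat A$, with $|\zeta|\le1$. The symbol of $\hat O$ at $t_a$ is $\exp[2i\,\mathrm{Re}\,\zeta A(Y)+\varrho(\zeta)]$, where $\varrho$ and its derivatives are $O(\sum_j|a_j|^2)$. On good trajectories $|A(Y)|\le L$, and always $|A(Y)|\le C\sqrt N$. Hence every fixed derivative in $\zeta,\zeta^*$ of $\langle\hat O\rangle-e^{-|\zeta|^2\Sigma}$ is $O(L)$, while the function itself is negligible. Finite differences with step $\ell^{-k}$, for arbitrary $k$, show that its derivatives at $\zeta=0$ are negligible. This is the second claim. ∎

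For $\hat A=\hat A_1$, Eq. (C1) gives $\Sigma=1$ up to a negligible error. Since $t_a$ was any admissible time, part (a) is proved.

### Appendix D: Saturation and part (b)

Now choose $t_a$ so that $4\lambda=\ell-\Delta$, and put

$$
w_a=w(t_a),\qquad\nu=bw_a/\lambda,\qquad T=t_a+\Delta/\nu .
$$

Since $b\ge(1+\delta)b_c$, $w_a$ is bounded away from zero. It follows that $T-t_a\le C\Delta/\ell$ and $T<t_*$. The definitions and the Bessel asymptotics give

$$
\nu(t_0-t_a)=\frac\Delta2+o(1),\qquad v\sim\frac{pe^{-t_a}e^{-\Delta}}{8\pi\lambda^2}.\tag{D1}
$$

All detection times therefore lie in $(t_a,T)$ for large $N$. We extend $F$, $B$ and $\mathcal P$ to step functions of $x\in[0,1]$.

**The seed.** Let $\xi=F(1,t_a)/\sqrt v$. For $x=1$ we have $\sum_j|a_j(t_a)|^2=1/(Nv)\le N^{-1/2}$, so $\varrho\to0$ in Lemma 3. Thus $\mathbb Ee^{2i\mathrm{Re}\,\zeta\xi}\to e^{-|\zeta|^2}$ for every $\zeta$. Hence $\xi$ converges in law to a standard complex Gaussian, and $|\xi|^2$ to an exponential variable $J$.

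For $\kappa=1$, let $\xi'$ be the mirror image of $\xi$. The cross term in $\Sigma$ is a sum of $e^{-2i\varphi_j}$ with coefficients of size $L/N$ and increments $L/N^2$. By (2) it is $O(LN^{-1/2})$. So $\xi$ and $\xi'$ are independent in the limit.

Next apply Lemma 3 to $\hat A_x-\hat A_1$, with $\bar x=1-x\le\Delta^2/\lambda$. Up to a negligible error,

$$
\Sigma=\frac{pe^{-t_a}}{Nv}\int_0^1\Big[e^{\lambda\bar x}I_0\big(2\lambda\sqrt{y-\bar x}\big)\mathbf 1_{y>\bar x}-I_0\big(2\lambda\sqrt y\big)\Big]^2dy .
$$

For $1-y\le\Delta/\lambda$, the ratio of the two terms is $1+O(\Delta^4/\lambda)$. For smaller $y$, both are at most $e^{\lambda(1+y)}\le e^{2\lambda-\Delta}$, and their contribution is negligible. Also, $\mathbb E|A(Y)|^2$ differs from $\langle\hat A^\dagger\hat A\rangle$ by $O(\sum_j|a_j(t_a)|^2)=O(N^{-1/2})$. Therefore

$$
\mathbb E\,\big|e^{\lambda(1-x)}F(x,t_a)/\sqrt v-\xi\big|\le C\Delta^4/\ell\qquad\text{for }1-x\le\Delta^2/\lambda.\tag{D2}
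$$

On good trajectories, the same quantity is at most $L$ for every $x$, by (B6).

**A rough bound.** Continue (B5) beyond $t_a$, bounding the minimum by 1. On a good trajectory and for $t\le T$,

$$
|F|,\ |\mathcal P|\le e^{C\Delta-\lambda(1-x)},\qquad|B|\le e^{C\Delta-\lambda x},\qquad\lambda|F(1,t)|\le C\Delta.\tag{D3}
$$

The last bound follows from the first, (B3), and $|\mathcal P|\le1/2$.

**Comparison with a soliton.** Define

$$
e^X=\frac{\lambda\sqrt v\,|\xi|}{2w_a}\,e^{-\lambda(1-x)+\nu(t-t_a)},\qquad\Theta=4\arctan e^X,
$$

$$
F_{\rm sol}=\frac{\xi}{|\xi|}\frac{w_a}\lambda\operatorname{sech}X,\qquad s_{\rm sol}=\frac\xi{|\xi|}\frac{w_a}2\sin\Theta,\qquad z_{\rm sol}=w_a\cos\Theta .
$$

This is the $2\pi$ pulse of McCall and Hahn [19]. One checks that $\partial_xF_{\rm sol}=s_{\rm sol}$ and $\dot\Theta=2b|F_{\rm sol}|$. Hence $\mathbf y_{\rm sol}$ solves (B1) with drive $F_{\rm sol}$ and without the damping terms. Both $|s_{\rm sol}|$ and $b\int_{t_a}^t|F_{\rm sol}|$ are at most $2e^X$.

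For $E=F+\kappa e^{i\theta}B$, let $\delta\mathbf y=\mathbf y[E]-\mathbf y_{\rm sol}$. On a good trajectory it is negligible at $t_a$, by (B2) and (B6). It obeys the homogeneous part of (B1) with two sources. The first has norm at most $2bw_a|E-F_{\rm sol}|$. The second is the damping term $(-s_{\rm sol}/2,\,-1-z_{\rm sol})$.

The propagator $U_0$ does not mix $s$ and $z$, and $\|U_E-U_0\|\le2b\int|E|$. Duhamel's formula and $t-t_a\le C\Delta/\ell$ then give

$$
\big|\delta s(t)-e^{-(t-t_a)/2}\delta s(t_a)\big|\le bw_a\Big(1+\frac{C\Delta}\ell\Big)\int_{t_a}^t|E-F_{\rm sol}|+\frac{C\Delta}\ell e^X.\tag{D4}
$$

Let $\Psi(x,t)$ be the $\theta$ average of the quantity inside the modulus on the left, and let $H=F-F_{\rm sol}$. Subtract (B3) at the two times. Both the error $LN^{-1/2}$ and $F_{\rm sol}(0,t)$ are $O(e^{C\Delta-\lambda})$, so

$$
H(x,t)=e^{-(t-t_a)/2}H(x,t_a)+\int_0^x\Psi(x',t)\,dx'+O(e^{C\Delta-\lambda}).\tag{D5}
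$$

We use the norm

$$
\|g\|=\lambda\int_0^1e^{\lambda'(1-x)}|g(x)|\,dx,\qquad\lambda'=\lambda(1-1/\Delta).
$$

It satisfies $\|\int_0^xg\|\le\|g\|/\lambda'$, $\ |\int_0^1g|\le\|g\|/\lambda$ and $\|e^{-\lambda(1-x)}\|\le\Delta$.

For $x\ge3/4$ we apply (D4), with $|B|\le e^{C\Delta-\lambda/2}e^{-\lambda(1-x)}$. For $x<3/4$ we use $|\Psi|\le e^{C\Delta-\lambda(1-x)}$, which follows from (D3). The backward field, the region $x<3/4$ and the error in (D5) each contribute at most $e^{C\Delta-\lambda/(4\Delta)}$ in norm. This is much smaller than $\sqrt v/\ell$.

Writing $\mathcal A(t)=\sqrt v\,e^{\nu(t-t_a)}$, we obtain

$$
\frac{\|\Psi(t)\|}{\lambda'}\le\nu\Big(1+\frac2\Delta\Big)\int_{t_a}^t\|H\|\,dt'+\frac{C\Delta^2}\ell(1+|\xi|)\,\mathcal A(t).
$$

By (D5), $\|H(t)\|$ is bounded by $\|H(t_a)\|$ plus an expression of the same form. Since $\nu(t-t_a)\le\Delta$, the factor $1+2/\Delta$ costs only a constant in Gronwall's inequality. Thus

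$$
\|H(t)\|\le CZ\mathcal A(t),\qquad Z=\frac{\|H(t_a)\|}{\sqrt v}+\frac{\Delta^3}\ell(1+|\xi|).
$$

At $t_a$ we have $F_{\rm sol}=\sqrt v\,\xi e^{-\lambda(1-x)}/(1+e^{2X})$, with $e^X$ negligible. So $H(1,t_a)/\sqrt v$ is negligible, and (D5) at $x=1$ gives $|H(1,t)|\le CZ\mathcal A(t)$.

At the detection times, $\lambda\mathcal A(t_k)$ is bounded, by (D1). In the norm $\|H(t_a)\|$, we use (D2) for $1-x\le\Delta^2/\lambda$. The rest of the sample carries a weight $\Delta e^{-\Delta}$ and is negligible. We conclude that

$$
\lambda|F(1,t_k)-F_{\rm sol}(1,t_k)|\le CZ,\qquad\mathbb E\big[Z\,\mathbf 1_{\text{good on }[0,t_a]}\big]\le C\Delta^5/\ell.\tag{D6}
$$

Equation (D1) also gives $e^{2X(1,t_k)}=q_k|\xi|^2(1+o(1))$. Hence, uniformly in $\xi$,

$$
h_k:=\frac{\ell^2|F_{\rm sol}(1,t_k)|^2}{64w_0^2}=h(q_k|\xi|^2)+o(1).\tag{D7}
$$

**Several detections.** Let $\hat\rho_0(t)$ be the unconditioned state. Define $\hat\rho_k(t_k)=\hat S\hat\rho_{k-1}(t_k)\hat S^\dagger$, and evolve it under (1) afterwards. The regression theorem gives $G^{(n)}=(bN)^n\,\mathrm{Tr}\hat\rho_n$.

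Construct a single trajectory by following the flow of $\hat\rho_0$ until $t_1$, that of the normalized state $\hat\rho_1$ until $t_2$, and so on. (If a conditional state vanishes, its weight below is zero and the flow is immaterial.) Let $R_k$ be the ratio $P_{\rho_k}/P_{\rho_{k-1}}$ at the point $Y(t_k)$. Let $Q_k$ be the law of the trajectory weighted by $R_1\cdots R_k$.

By induction, $Y(t)$ has density $P_{\rho_k(t)}$ under $Q_k$ for $t\in[t_k,t_{k+1}]$. With $R'_k=\ell^2R_k/(64w_0^2)$, it follows that

$$
G^{(n)}/\gamma_0^n=\mathbb E\,[R'_1\cdots R'_n].
$$

Since $h_k\le1$, telescoping gives

$$
\Big|\mathbb E\prod_kR'_k-\mathbb E\prod_kh_k\Big|\le\sum_{k=1}^n\mathbb E\big[R'_1\cdots R'_{k-1}\,|R'_k-h_k|\big].
$$

In the $k$th term, call a trajectory exceptional if it is not good up to $t_k$, or if $\big|R_i-|F(1,t_i)|^2\big|>N^{-1/4}$ for some $i\le k$. Apply Lemma 1 on each time interval, with the measure that belongs to that interval. Each $Q_i$ has mass at most 1, and $Q_i\le CQ_{i-1}$. The exceptional set therefore has $Q_{k-1}$ measure $O(N^{-1/4})$, and contributes at most $LN^{-1/4}$.

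The derivation of (D3) and of the first bound in (D6) used only (A2) up to the time considered. These bounds therefore hold on every other trajectory. There, $R'_i\le C\Delta^2$ and $|R'_k-h_k|\le C\Delta Z+LN^{-1/4}$. By (D6), the whole sum is $O(\Delta^{2n+5}/\ell)$, which tends to zero.

Finally, (D7) and the convergence in law of $\xi$ give Eq. (5). For $\kappa=1$, a backward detection is treated in the same way, with $\xi'$ in place of $\xi$. The independence of the two limits gives the factorization. ∎

## References

[1] R. H. Dicke, Phys. Rev. **93**, 99 (1954).

[2] M. Gross and S. Haroche, Phys. Rep. **93**, 301 (1982).

[3] G. Ferioli, I. Ferrier-Barbut, and A. Browaeys, Phys. Rev. Lett. **134**, 153602 (2025); arXiv:2410.08652.

[4] C. Bach, F. Tebbenjohanns, C. Liedl, P. Schneeweiss, and A. Rauschenbeutel, Phys. Rev. Lett. **136**, 063402 (2026).

[5] V. Degiorgio, Opt. Commun. **2**, 362 (1971).

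[6] F. Haake and R. J. Glauber, Phys. Rev. A **5**, 1457 (1972).

[7] D. Malz, R. Trivedi, and J. I. Cirac, Phys. Rev. A **106**, 013716 (2022).

[8] D. Polder, M. F. H. Schuurmans, and Q. H. F. Vrehen, Phys. Rev. A **19**, 1192 (1979).

[9] F. Haake, H. King, G. Schröder, J. Haus, and R. Glauber, Phys. Rev. A **20**, 2047 (1979).

[10] D. C. Burnham and R. Y. Chiao, Phys. Rev. **188**, 667 (1969); I. R. Gabitov, V. E. Zakharov, and A. V. Mikhailov, Sov. Phys. JETP **59**, 703 (1984); R. Michalska-Trautman, Acta Phys. Pol. A **130**, 734 (2016).

[11] M. F. H. Schuurmans and D. Polder, Phys. Lett. A **72**, 306 (1979).

[12] C. D. Mink and M. Fleischhauer, arXiv:2305.19829; F. Tebbenjohanns, C. D. Mink, C. Bach, A. Rauschenbeutel, and M. Fleischhauer, arXiv:2407.02154.

[13] M. Eltohfa and F. Robicheaux, arXiv:2603.04591.

[14] W.-L. Chen, Z.-Y. Liu, J.-S. Shiu, and Y.-F. Chen, arXiv:2611.22448.

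[15] M. Eltohfa and F. Robicheaux, arXiv:2603.04660.

[16] S. Cardenas-Lopez, S. J. Masson, Z. Zager, and A. Asenjo-Garcia, Phys. Rev. Lett. **131**, 033605 (2023).

[17] G. G. de Polavieja, Phys. Lett. A **220**, 303 (1996).

[18] C. McDiarmid, in *Surveys in Combinatorics, 1989* (Cambridge University Press, 1989), p. 148.

[19] S. L. McCall and E. L. Hahn, Phys. Rev. **183**, 457 (1969).
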